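\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Skin Friction and the Pressure Jump]{Skin Friction and the Pressure Jump in the Inviscid Limit: Sharp Conditions at the Surface of a Smooth Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quan and Eyink gave sufficient conditions for the skin friction on a smooth body to vanish in the inviscid limit and for the pressure to be continuous at the wall. We give a necessary and sufficient condition. It applies to weak Navier-Stokes solutions whose mean oscillation at the wall is bounded, and it requires neither strong convergence, nor bounded velocity, nor any hypothesis on the pressure. In this class the wall pressure exceeds the interior pressure by a nonnegative measure, and the skin friction is absolutely continuous with respect to that measure. Both vanish exactly when the wall-normal velocity vanishes in mean square. This is automatic for strong limits in the Besov classes $B^{1/q}_{q,c_0}$, $q\geq2$. Unforced Navier-Stokes flows show that this threshold is sharp, and that every time-independent finite nonnegative measure occurs as a pressure jump. Without the oscillation bound, energy concentrating at the wall adds a surface stress to the momentum balance. We compute this stress and show by example that it cannot be omitted under the earlier hypotheses.
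\end{abstract}
\maketitle

\section{Introduction}

Two classical ideas concern the force that a nearly inviscid fluid exerts on a wall. Prandtl \cite{Pr} supposed that the pressure of the outer flow is transmitted unchanged through the boundary layer. Taylor \cite{Ta} raised the possibility that the friction at the wall stays finite as the viscosity tends to zero. Taylor's question is closely tied to the convergence of Navier-Stokes solutions to smooth Euler solutions \cite{Ka,BT13,Ke,QE25}, and Vasseur \& Yang \cite{VY1,VY2} have bounded the averaged friction in terms of the energy dissipation. Quan \& Eyink \cite{QE} treated the two ideas together, by adapting the method of Duchon \& Robert \cite{DR} to the flux of momentum toward the wall. See \cite{Ey} for the physical background.

We work in their setting. The body $B\subset\R^3$ is compact with $C^\infty$ boundary $\Gamma$, the fluid domain $\Omega=\R^3\setminus B$ is connected, and
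\be\label{NS}
\partial_tu^\nu+\dv(u^\nu\otimes u^\nu)+\nabla p^\nu=\nu\Delta u^\nu,\qquad \dv u^\nu=0,\qquad u^\nu|_\Gamma=0 .
\ee
Let $d$ be the distance to $\Gamma$, let $n=\nabla d$, and put $\Pi=I-n\otimes n$. We write $\Omega_h=\{x\in\Omega:d(x)<h\}$ and $\Gamma_T=\Gamma\times(0,T)$, and we fix a small $\epsilon>0$. The skin friction and wall pressure are $\tau^\nu_w=\nu\partial_nu^\nu|_\Gamma$ and $p^\nu_w=p^\nu|_\Gamma$. To compare them with interior quantities, fix $w\in C_c^\infty(\frac12,1)$ with $w\geq0$ and $\int w=1$, and define for $h\le\epsilon$
\[
w_h(y)=h^{-1}w(y/h),\qquad [f]_h(x,t)=\int w_h(y)f(x+yn(x),t)\,dy,\quad x\in\Gamma .
\]
This average makes sense for distributions $f$.

The main result of \cite{QE}, Theorem 3, concerns strong solutions such that
\be\label{QE1}
\begin{gathered}
u^\nu\to u\ \text{ in }L^2(0,T;L^2_{\rm loc}(\Omega)),\qquad p^\nu\to p\ \text{ in }L^1(0,T;L^1_{\rm loc}(\Omega)),\\
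|u^\nu|^2\text{ and }p^\nu\text{ are bounded in }L^1(\Omega_\epsilon\times(0,T)),
\end{gathered}
\ee
and whose limit obeys conditions modelled on those of Drivas \& Nguyen \cite{DN}:
\be\label{QE2}
u\in L^2(0,T;L^\infty(\Omega_\epsilon)),\qquad \lim_{h\to0}\|u\cdot n\|_{L^2(0,T;L^\infty(\Omega_h))}=0 .
\ee
It asserts that the limits $\tau_w,p_w$ of the wall stresses satisfy
\be\label{goal}
\tau_w=0\qquad\text{and}\qquad \lim_{h\to0}\,[p]_h=p_w .
\ee
(The limit is written in \cite{QE} with an additional mollification, which we do not need.) We call the second statement \emph{continuity of the pressure}. Our aim is to determine when \eqref{goal} holds and what happens when it does not.

By a \emph{weak solution near the wall} we mean a field $u^\nu\in L^2(0,T;H^1(\Omega_\epsilon))$ with zero trace on $\Gamma$, together with a distribution $p^\nu$, which solve \eqref{NS} in the sense of distributions on $\Omega_\epsilon\times(0,T)$. Strong solutions and Leray-Hopf solutions are included, whatever the velocity at infinity. Section \ref{sec:stress} defines $\tau^\nu_w$ and $p^\nu_w$ for such solutions and fixes the free function of time in $p^\nu$. The difference $p_w^\nu-[p^\nu]_h$ does not depend on that normalization. Our first result is that a bound on the velocity is all that is needed for the limits to exist.

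\begin{theorem}\label{thm1}
Let $(u^\nu,p^\nu)$ be weak solutions near the wall, with $u^\nu$ bounded in $L^2(\Omega_\epsilon\times(0,T))$. Pass to a sequence $\nu\to0$ along which $u^\nu\rightharpoonup u$ in $L^2$ and $u^\nu\otimes u^\nu\rightharpoonup R$ as measures on $\overline{\Omega}_\epsilon\times[0,T]$. Then $p^\nu\to p$ in $D'(\Omega_\epsilon\times(0,T))$, and $\tau^\nu_w\to\tau_w$, $p^\nu_w\to p_w$ in $D'(\Gamma_T)$.
\end{theorem}

From now on, limits in $\nu$ are taken along this sequence. The measure $R$ records oscillations and concentrations, as in \cite{DM}, and it may charge the wall. Let $M$ be its restriction to $\Gamma_T$, let $K=\nabla_\Gamma n$ be the shape operator, and define the \emph{surface stress}
\[
\Sigma=\Pi M\Pi-(n\cdot Mn)\,\Pi .
\]

\begin{theorem}\label{thm2}
In the situation of Theorem \ref{thm1}, the following limits exist in $D'(\Gamma_T)$ and
\begin{align}
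\tau_w&=-\lim_{h\to0}\,[\Pi Rn]_h-\dv_\Gamma\Sigma,\label{tang}\\
p_w&=\lim_{h\to0}\,[p+n\cdot Rn]_h-K:\Sigma .\label{norm}
\end{align}
\end{theorem}

\begin{remark}
When $R=u\otimes u$, these are the flux identities of \cite[Theorem 2]{QE}. The additional terms are the tangential force and the Laplace pressure of a membrane with stress $\Sigma$. The combination $p+(u\cdot n)^2$ is familiar from turbulent channel flow \cite{TL} and from the boundary regularity of the Euler pressure \cite{BT22}.
\end{remark}

In place of a bound on the velocity we use its mean square oscillation at the wall,
\[
\cO_h(v)=\frac1{h^4}\int_0^T\!\!\iint_{\substack{z,z'\in\Omega_h\\|z-z'|<h}}|v(z,t)-v(z',t)|^2\,dz\,dz'\,dt .
\]
This measures the strength of the eddies of size $h$ that lie within distance $h$ of the body. Our main result is the following.

\begin{theorem}\label{thm3}
In the situation of Theorem \ref{thm1}, assume that
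\be\label{osc}
A:=\limsup_{h\to0}\,\limsup_{\nu\to0}\,\cO_h(u^\nu)<\infty .
\ee
Then $M=0$, and the following hold with a constant $C$ independent of the solutions.
\begin{enumerate}[\rm(i)]
\item Every sequence $h\to0$ has a subsequence along which $p_w-[p]_h$ and $[n\cdot Rn]_h$ converge in $D'(\Gamma_T)$ to the same measure $\mu\geq0$. Its mass is at most $CA$.
\item The skin friction is a finite measure. For every such pressure jump $\mu$ and every Borel set $S\subset\Gamma_T$,
\be\label{main}
|\tau_w|(S)\leq C\sqrt{A\,\mu(S)}\,\log\Big(e+\frac{A}{\mu(S)}\Big),
\ee
where the right side is zero if $\mu(S)=0$.
\item The following are equivalent: \textup{(a)} both statements in \eqref{goal} hold; \textup{(b)} the pressure is continuous; \textup{(c)} for every compact interval $I\subset(0,T)$,
\be\label{N}
\lim_{h\to0}\,\limsup_{\nu\to0}\,\frac1h\int_I\int_{\Omega_h}|u^\nu\cdot n|^2\,dV\,dt=0 .
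\ee
All three hold if $A=0$.
\end{enumerate}
\end{theorem}

Thus, under \eqref{osc}, Taylor's anomaly can occur only at places and times where Prandtl's assumption fails. When the convergence is strong, the hypotheses can be placed on the Euler solution.

\begin{corollary}\label{cor}
In the situation of Theorem \ref{thm1}, assume that $u^\nu\to u$ in $L^2_{\rm loc}(\Omega_\epsilon\times(0,T))$ and that
\be\label{limhyp}
\limsup_{h\to0}\cO_h(u)<\infty,\qquad\lim_{h\to0}\frac1h\int_0^T\!\!\int_{\Omega_h}|u\cdot n|^2\,dV\,dt=0 .
\ee
The second condition is automatic if $\cO_h(u)\to0$. Then
\[
\tau_w=-\dv_\Gamma\Sigma,\qquad p_w=\lim_{h\to0}\,[p]_h-K:\Sigma ,
\]
and the total force and torque on the body are those exerted by the pressure $\lim\,[p]_h$. If $u^\nu\to u$ in $L^2(\Omega_\epsilon\times(0,T))$, then $\Sigma=0$ and \eqref{goal} holds.
\end{corollary}

\begin{remark}\label{rem:besov}
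Clearly \eqref{QE2} implies \eqref{limhyp}. The second condition in \eqref{limhyp} is an integrated form of the vanishing normal Lebesgue trace used by De Rosa \& Inversi \cite{DI} for the energy balance of bounded solutions. The first allows unbounded velocities, for instance those in $L^2_tBMO_x$. For $2\leq q<\infty$ put
\[
\omega_q(z)^2=\int_0^T\|u(\cdot+z,t)-u(\cdot,t)\|^2_{L^q(\Omega_\epsilon\cap(\Omega_\epsilon-z))}\,dt .
\]
H\"older's inequality gives $\cO_h(u)\leq Ch^{-2/q}\sup_{|z|<h}\omega_q(z)^2$. So the oscillation is bounded in the class $B^{1/q}_{q,\infty}$, where $\omega_q=O(|z|^{1/q})$, and tends to zero in the class $B^{1/q}_{q,c_0}$, where $\omega_q=o(|z|^{1/q})$. In the latter class \eqref{goal} holds for every strong $L^2$ limit, with neither of the conditions \eqref{QE2}. The case $q=2$ contains $L^2_tH^{1/2}_x$. The case $q=3$ contains the critical class for energy conservation \cite{CCFS}, taken up to the wall.
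\end{remark}

We next show that these statements are sharp for actual inviscid limits.

\begin{theorem}\label{thm4}
Let $T>0$. In each of the following cases there are strong solutions of the unforced equations \eqref{NS} on $\Omega\times[0,T]$, defined for all small $\nu$, which have initial data in $C_c^\infty(\Omega)$ and uniformly bounded energy, satisfy \eqref{QE1}, and have $\tau_w=0$.
\begin{enumerate}[\rm(a)]
\item Let $B$ be any body and $g\geq0$ any finite measure on $\Gamma$. Then $u^\nu$ converges in $L^\infty(0,T;L^2(\Omega))$ to a steady Euler flow $u\in C^\infty(\Omega)$, condition \eqref{osc} holds, and
\[
p_w=0,\qquad\lim_{h\to0}\,[p]_h=-g .
\]
\item Let $B$ be any body. Then $u^\nu$ converges in $L^\infty(0,T;L^2(\Omega))$ to a bounded steady Euler flow which lies in $B^{1/q}_{q,\infty}$ for all $2\leq q<\infty$, and the pressure is not continuous.
\item For a suitable solid torus $B$, the limits are $u\equiv0$ and $p\equiv0$, while $p_w\equiv-1$.
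\end{enumerate}
\end{theorem}

\begin{remark}
In (a) the body feels no force in the limit, although the interior pressure predicts the force $\int_\Gamma n\,dg$, which can be any vector. Part (b) shows that $c_0$ cannot be replaced by $\infty$ in Remark \ref{rem:besov}.
\end{remark}

\begin{remark}
Example (c) satisfies \eqref{QE1} and \eqref{QE2} but violates \eqref{goal}. Theorems 2 and 3 of \cite{QE} therefore need a hypothesis that excludes concentration at the wall. The step concerned is Lemma 1 there, which is valid for exponents greater than one but is applied to $u^\nu\otimes u^\nu$ and $p^\nu$ in $L^1$. Equi-integrability repairs that argument, and it follows from the stronger bounds assumed in \cite[Theorem 1]{QE25}. Corollary \ref{cor} states what follows from \eqref{QE1} and \eqref{QE2} alone. In particular, the conclusion of \cite{QE} about the total drag remains true.
\end{remark}

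Finally, the Euler equations do not permit the oscillation bound to be relaxed by any unbounded factor. We show this for the flat wall $x_3=0$.

\begin{proposition}\label{prop}
Let $1\leq\lambda_j\leq\lambda_{j+1}\leq\frac54\lambda_j$ for $j\geq0$. There is a weak Euler solution $u\in L^\infty_tL^2_x$ in $\mathbb T^2\times(0,1)$, with zero normal trace, such that
\[
|u|\leq C\lambda_j,\qquad|u_3|\leq C\lambda_j^{-1},\qquad p=-\lambda_j^{-2}\qquad\text{for }2^{-j-1}<x_3<2^{-j},
\]
and whose momentum flux to the wall is $-\lim_{h\to0}[u_3\,\Pi u]_h=e_1$.
\end{proposition}

\begin{remark}
Here $\cO_{2^{-j}}(u)\leq C\lambda_j^2$. If $\lambda_j\to\infty$, however slowly, the normal velocity vanishes uniformly at the wall and the flux persists. Constant $\lambda_j$ shows that the flux estimate behind \eqref{main} is optimal up to the logarithm. Earlier convex integration examples at a wall are in \cite{BSW,VY1}.

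We do not claim that the solutions of Proposition \ref{prop} are inviscid limits. Nor do we decide whether $\tau_w\neq0$ can occur for unforced Navier-Stokes flow around a smooth body. The flows of Theorem \ref{thm4}, which are at rest at infinity, violate only the second half of \eqref{goal}.
\end{remark}

\section{Preliminaries}

\subsection{Normal Coordinates}
We take $\epsilon$ so small that $(x,y)\mapsto x+yn(x)$ is a diffeomorphism from $\Gamma\times[0,\epsilon]$ onto $\overline\Omega_\epsilon$ and $\epsilon\operatorname{Lip}(n|_\Gamma)\leq\frac12$. Then $y=d$ and $dV=J\,dS\,dy$, where $J=\det(I+yK)=1+y\operatorname{tr}K+O(y^2)$. Functions on $\Gamma$ are extended to be constant in $y$. For a distribution $f$ we have $\langle[f]_h,\phi\rangle=\langle f,J^{-1}w_h\phi\rangle$. We put
\[
\zeta_h(y)=\int_y^\infty w_h .
\]
As $h\to0$, $\zeta_h$ tends boundedly and pointwise to the indicator function of $\Gamma$.

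Since $\nabla f=(I+yK)^{-1}\nabla_\Gamma f+n\,\partial_yf$, integration by parts gives, for a tangent field $a(x,y)$ and a scalar $b(x,y)$,
\be\label{piola}
\dv\big(J^{-1}((I+yK)a+bn)\big)=J^{-1}(\dv_\Gamma a+\partial_yb).
\ee
Hence for every tangent field $\xi(x,y)$ the field
\[
\cC\xi=J^{-1}\big((I+yK)\partial_y\xi-(\dv_\Gamma\xi)\,n\big)
\]
is divergence free. If $\xi=0$ on $\Gamma$, then $\cC\xi=\partial_y\xi$ on $\Gamma$. This is a form of Kato's corrector \cite{Ka}.

\subsection{Wall Stresses of Weak Solutions}\label{sec:stress}
For smooth $\varphi$ with compact support in $(\Omega_\epsilon\cup\Gamma)\times(0,T)$, let
\[
\cW^\nu(\varphi)=\iint\big(u^\nu\cdot\partial_t\varphi+u^\nu\otimes u^\nu:\nabla\varphi-\nu\nabla u^\nu:\nabla\varphi\big)\,dV\,dt .
\]
Strong solutions satisfy
\be\label{green}
\cW^\nu(\varphi)+\iint p^\nu\dv\varphi\,dV\,dt=\int_{\Gamma_T}(\tau^\nu_w-p^\nu_wn)\cdot\varphi\,dS\,dt .
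\ee
For weak solutions the left side vanishes when $\varphi$ is supported away from $\Gamma$.

Throughout, $\psi$ is a tangent test field and $\phi$ a scalar test function on $\Gamma_T$. Choose $Z\in C_c^\infty([0,\epsilon))$ with $Z(0)=0$ and $Z'(0)=1$. For weak solutions we define
\be\label{def}
\langle\tau^\nu_w,\psi\rangle=\cW^\nu(\cC(Z\psi)),\qquad\langle p^\nu_w-[p^\nu]_h,\phi\rangle=-\cW^\nu(\zeta_hJ^{-1}\phi n).
\ee
By \eqref{piola} and \eqref{green}, these agree with the classical stresses for strong solutions.

The definition of $p^\nu_w$ does not depend on $h$, because $\zeta_h-\zeta_{h'}$ is supported away from $y=0$. The definition of $\tau_w^\nu$ does not depend on $Z$, because
\be\label{null}
\cW^\nu(\cC(Z\psi))=0\qquad\text{if }Z(0)=Z'(0)=0 .
\ee
Indeed, such a $Z$ is a limit in $H^2$ of functions in $C_c^\infty(0,\epsilon)$. The corresponding divergence-free fields converge in $C^1_tH^1_x$, and $\cW^\nu$ is continuous in this norm since $u^\nu\in L^2_tH^1_x\subset L^2_tL^4_x$.

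To normalize the pressure, fix in each component of $\Omega_\epsilon$ a test function $\rho$ of integral one, and require $\int p^\nu\rho\,dV=0$ in $D'(0,T)$. Another normalization adds the same distribution of time to $p^\nu$ and $p^\nu_w$. In Theorem \ref{thm4} we let the pressure vanish at infinity instead.

\subsection{Steady Flows with Compact Support}\label{sec:gav}
Gavrilov \cite{Ga} (see also \cite{CLV}) constructed $U_*\in C_c^\infty(\R^3)$, $U_*\neq0$, and a smooth $P_*$ with
\[
U_*\cdot\nabla U_*+\nabla P_*=0,\qquad\dv U_*=0,\qquad U_*\cdot\nabla P_*=0 .
\]
After a constant is subtracted, $P_*$ has compact support. Testing the equation with linear fields gives $\int U_*\otimes U_*=-(\int P_*)I$. By scaling we may therefore assume that $U_*,P_*$ are supported in $\{|x|<\frac18\}$ and
\be\label{virial}
\int P_*\,dV=-1,\qquad\int U_*\otimes U_*\,dV=I .
\ee

\section{Proof of Theorem \ref{thm1}}

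By the no-slip condition, the viscous term in $\cW^\nu(\varphi)$ equals $\nu\iint u^\nu\cdot\Delta\varphi$, which tends to zero. Hence
\[
\cW^\nu(\varphi)\to\cW(\varphi):=\iint u\cdot\partial_t\varphi\,dV\,dt+\int\nabla\varphi:dR .
\]
Let $f$ be a test function supported in one component of $\Omega_\epsilon\times(0,T)$. Bogovskii's operator \cite[Section III.3]{Gal} gives a test field $\varphi$ in that component, depending linearly and continuously on $f$, with $\dv\varphi=f-\rho\int f\,dV$. Then $\langle p^\nu,f\rangle=-\cW^\nu(\varphi)$ converges. Thus $p^\nu\to p$, and \eqref{def} shows that $\tau^\nu_w$ and $p^\nu_w$ converge. The limits satisfy \eqref{def} and \eqref{null} with $\cW$ in place of $\cW^\nu$. \qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Skin friction}
Write $\cC(Z\psi)=Z'\tilde\psi-Z\chi n$, where $\tilde\psi=J^{-1}(I+yK)\psi$ and $\chi=J^{-1}\dv_\Gamma\psi$. Then
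\be\label{expand}
\begin{aligned}
\cW(\cC(Z\psi))={}&\int Z''\,\tilde\psi\otimes n:dR+\int Z'\,(\nabla\tilde\psi-\chi\,n\otimes n):dR\\
&-\int Z\,\nabla(\chi n):dR+\iint u\cdot\partial_t(Z'\tilde\psi-Z\chi n)\,dV\,dt .
\end{aligned}
\ee
First take $Z(y)=h^2Z_0(y/h)$, where $Z_0\in C_c^\infty([0,1))$ equals $y^2/2$ near zero. The left side vanishes by \eqref{null}. As $h\to0$, $Z$ and $Z'$ tend uniformly to zero and $Z''$ tends boundedly to the indicator of $\Gamma$. Therefore $\Pi Mn=0$, that is,
\be\label{block}
M=\Pi M\Pi+(n\cdot Mn)\,n\otimes n .
\ee

Next take $Z(0)=0$ and $Z'=\zeta_h-(\int_0^\infty\zeta_h)\,w_\epsilon$. This $Z$ is admissible in \eqref{def}, and uniformly in $y$ we have
\[
Z=O(h),\qquad Z'=\zeta_h+O(h),\qquad Z''=-w_h+O(h).
\]
The last two terms of \eqref{expand} tend to zero. Since $w_h(\tilde\psi-J^{-1}\psi)$ is bounded and supported in $\{0<d<h\}$, the first term is $-\langle[\Pi Rn]_h,\psi\rangle+o(1)$. By \eqref{block} and $n\cdot\partial_y\tilde\psi=0$, the second term tends to
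\[
\int\nabla_\Gamma\psi:d(\Pi M\Pi)-\int\dv_\Gamma\psi\;d(n\cdot Mn)=\int\nabla_\Gamma\psi:d\Sigma .
\]
This proves \eqref{tang}.

\subsection{Wall pressure}
The second identity in \eqref{def} reads
\[
\langle p_w-[p+n\cdot Rn]_h,\phi\rangle=-\int\zeta_h\nabla(J^{-1}\phi n):dR-\iint\zeta_hJ^{-1}(u\cdot n)\,\partial_t\phi\,dV\,dt .
\]
The last integral tends to zero. On $\Gamma$ we have
\[
\nabla(J^{-1}\phi n)=n\otimes\nabla_\Gamma\phi+\phi K-\phi(\operatorname{tr}K)\,n\otimes n .
\]
By \eqref{block}, the first integral tends to $\int\phi\,K:d\Sigma$. This proves \eqref{norm}. \qed

\section{Proof of Theorem \ref{thm3}}

The Cauchy-Schwarz inequality alone does not control the momentum flux, because the tangential velocity may diverge at the wall. We split that velocity into contributions from eddies of size $2^kh$. Incompressibility forces the normal velocity at height $h$ to be nearly orthogonal to the contributions with large $k$.

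\subsection{Proof of a lemma}
Put $\Theta(A,N)=\sqrt{AN}\log(e+A/N)$, with $\Theta(A,0)=0$. This function is continuous on $[0,\infty)^2$ and nondecreasing in each variable. Consider fields $v\in L^2(\Omega_\epsilon\times(0,T))$ such that, for almost every $t$,
\be\label{sol}
\int v\cdot\nabla f\,dV=0\qquad\text{for all }f\in C_c^\infty(\Omega_\epsilon\cup\Gamma).
\ee
Each $u^\nu$ has this property, and so does the weak limit $u$. Write $v_n=v\cdot n$.

\begin{lemma}\label{flux}
Let $v$ satisfy \eqref{sol} and $\|v\|_{L^2}\leq E$. Let $0<h<\delta\leq\epsilon/4$, put $r_k=2^kh$, and let $m$ be the largest integer with $r_m\leq\delta$. Suppose $\cO_{4r_k}(v)\leq A$ for $0\leq k\leq m$. Then
\be\label{size}
\int_0^T\!\!\int_{\Omega_h}|v|^2\leq C'h^{1/2},\qquad\frac1h\int_0^T\!\!\int_{\Omega_h}v_n^2\leq C(A+hE^2),
\ee
and for every tangent test field with $|\psi|\leq1$,
\be\label{fluxest}
|\langle[v_nv]_h,\psi\rangle|\leq C\,\Theta\big(A,\langle[v_n^2]_h,|\psi|^2\rangle\big)+C'h^{1/2}.
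\ee
Here $C$ depends only on $B,\epsilon,w$, while $C'$ may also depend on $A,E,\delta,\psi$.
\end{lemma}

\begin{proof}
Let $\|f\|_h^2=h^{-1}\int_0^T\int_{\Omega_h}|f|^2$, and let $\|\cdot\|$ be the norm of $L^2(\Gamma_T)$. The two norms are uniformly equivalent on functions independent of $y$.

\emph{Step 1: averages.} Let $G$ be a mollifier supported in the ball of radius $\frac12$, and $G_r=r^{-3}G(\cdot/r)$. For $x\in\Gamma$ and $0\le k\le m$ put
\[
a_k(x,t)=\int G_{r_k}\big(z-x-r_kn(x)\big)\,v(z,t)\,dz .
\]
We claim that
\be\label{avg}
\|v-a_0\|_h+r_k\|\nabla_\Gamma a_k\|+\|a_k-a_{k+1}\|\leq C\sqrt A,\qquad\|a_k\|\leq Cr_k^{-1/2}E,
\ee
where the term with $a_{k+1}$ is omitted if $k=m$.

Let $D_k(x)$ be the part of $\Omega$ within distance $2r_k$ of $x+r_kn(x)$. It lies in $\Omega_{4r_k}$, has diameter at most $4r_k$, and contains the supports of the kernels defining $a_k(x)$ and $a_{k+1}(x)$. Both $r_k\nabla_\Gamma a_k$ and $a_k-a_{k+1}$ are integrals of $v$ against kernels of mean zero and size $Cr_k^{-3}$. Their squares are thus bounded by
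\[
Cr_k^{-6}\int_{D_k(x)}\int_{D_k(x)}|v(z,t)-v(z',t)|^2\,dz\,dz' .
\]
A given $z$ lies in $D_k(x)$ only for a set of $x$ of area at most $Cr_k^2$. Integration over $\Gamma_T$ therefore gives the bound $C\cO_{4r_k}(v)$. For $z=x+yn(x)\in\Omega_h$ we have
\[
|v(z,t)-a_0(x,t)|^2\leq Ch^{-3}\int_{D_0(x)}|v(z,t)-v(z',t)|^2\,dz',
\]
which gives $\|v-a_0\|_h^2\leq C\cO_{4h}(v)$. The bound on $\|a_k\|$ follows in the same way from $|a_k|^2\leq Cr_k^{-3}\int_{D_k(x)}|v|^2$. This proves \eqref{avg}.

By telescoping, $\|v-a_k\|_h\leq C(k+1)\sqrt A$. Since $r_m>\delta/2$ and $m\leq\log_2(\delta/h)$, the case $k=m$ gives the first estimate in \eqref{size}.

\emph{Step 2: incompressibility.} For $g\in L^2(0,T;H^1(\Gamma))$ smooth in $x$, use $f=\zeta_hg$ in \eqref{sol} to get
\[
L(g):=\iint w_hv_ng\,dV\,dt=\iint\zeta_h\,v\cdot\nabla g\,dV\,dt .
\]
Split $v=(v-a_k)+a_k$ on the right. For the second part we integrate by parts along $\Gamma$ at fixed $y$:
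\[
\int_\Gamma a_k\cdot\nabla g\;J\,dS=-\int_\Gamma g\,\dv_\Gamma\big(J(I+yK)^{-1}\Pi a_k\big)\,dS .
\]
With Step 1 this gives, for each $k\leq m$,
\be\label{L}
\begin{aligned}
|L(g)|&\leq Ch\|v-a_k\|_h\|\nabla_\Gamma g\|+Ch\big(\|\nabla_\Gamma a_k\|+\|a_k\|\big)\|g\|\\
&\leq C(k+1)\sqrt A\,h\|\nabla_\Gamma g\|+C\big(2^{-k}\sqrt A+2^{-k/2}h^{1/2}E\big)\|g\| .
\end{aligned}
\ee

\emph{Step 3: the normal velocity.} Take $g=a_0\cdot n$ and put $\sigma=\sqrt A+h^{1/2}E$. Then $h\|\nabla_\Gamma g\|\leq C\sigma$, so \eqref{L} with $k=0$ gives $L(g)\leq C\sigma^2+C\sigma\|g\|$. On the other hand $v_n=g+(v-a_0)\cdot n$, so that $L(g)\geq C^{-1}\|g\|^2-C\sigma\|g\|$. Hence $\|g\|\leq C\sigma$ and $\|v_n\|_h\leq C\sigma$. This is the second estimate in \eqref{size}.

\emph{Step 4: the flux.} Let $N=\langle[v_n^2]_h,|\psi|^2\rangle$. Since $w_h|1-J^{-1}|\leq C$, the first estimate in \eqref{size} shows that $\langle[v_nv]_h,\psi\rangle$ differs by at most $C'h^{1/2}$ from
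\[
\iint w_hv_n\,v\cdot\psi\,dV\,dt=\iint w_hv_n(v-a_0)\cdot\psi\,dV\,dt+\sum_{k=0}^{m-1}L(g_k)+L(a_m\cdot\psi),
\]
where $g_k=(a_k-a_{k+1})\cdot\psi$. By Cauchy-Schwarz and \eqref{avg}, the first term on the right and each $L(g_k)$ are at most $C\sqrt{AN}$ in modulus. Also
\[
\|g_k\|\leq C\sqrt A,\qquad\|\nabla_\Gamma g_k\|\leq C\sqrt A\,\big(r_k^{-1}+\|\nabla_\Gamma\psi\|_\infty\big),
\]
so \eqref{L} gives the second bound
\[
|L(g_k)|\leq C(k+1)2^{-k}A+C'\big((k+1)h+2^{-k/2}h^{1/2}\big).
\]
The terms with $C'$ sum to at most $C'h^{1/2}$. The function $a_m\cdot\psi$ has norm at most $C'$ in $L^2_tH^1_x$, and $2^{-m}\leq2h/\delta$. Hence \eqref{L} with $k=m$ gives $|L(a_m\cdot\psi)|\leq C'h^{1/2}$. It remains to note that
\[
\sum_{k\geq0}\min\big\{\sqrt{AN},\,(k+1)2^{-k}A\big\}\leq C\,\Theta(A,N).
\]
For $N>0$ this follows from $(k+1)2^{-k}\leq2\cdot2^{-k/2}$, on splitting the sum at $k=2\log_2(1+\sqrt{A/N})$.
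\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Let $A'>A$, and choose $\delta$ so that $\limsup_\nu\cO_r(u^\nu)<A'$ for all $r\leq4\delta$. For fixed $h<\delta$, Lemma \ref{flux} involves only finitely many radii. It therefore applies to $u^\nu$, with the constant $A'$, for all small $\nu$. Letting $\nu\to0$ in \eqref{size} gives $(\operatorname{tr}M)(\Gamma_T)\leq C'h^{1/2}$, so $M=0$. It also shows that the nonnegative measure $\mu_h=[n\cdot Rn]_h$ has mass at most $C(A'+hE^2)$, where $E=\sup_\nu\|u^\nu\|_{L^2}$.

Theorem \ref{thm2} now says that
\be\label{reduced}
[\Pi Rn]_h\to-\tau_w,\qquad p_w-[p]_h-\mu_h\to0 .
\ee
Weak compactness of the measures $\mu_h$ proves (i).

Let $\nu\to0$ in \eqref{fluxest}, then let $h\to0$ along a sequence with $\mu_h\rightharpoonup\mu$, and finally let $A'\downarrow A$. We obtain
\[
|\langle\tau_w,\psi\rangle|\leq C\,\Theta\Big(A,\int|\psi|^2\,d\mu\Big)\qquad\text{whenever }|\psi|\leq1 .
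\]
Thus $\tau_w$ is a finite measure. The supremum over $\psi$ supported in an open set $S$ gives \eqref{main} for that set, and outer regularity of $\mu$ extends it to Borel sets. This proves (ii).

We turn to (iii). Condition (c) gives $\mu_h\to0$ in $D'(\Gamma_T)$, and then (a) follows from \eqref{reduced} and (ii). Clearly (a) implies (b). Assume (b), so that $\mu_h\to0$. Choose $\eta\in C_c^\infty(0,T)$ with $\eta\geq1_I$, and let $\varrho$ be the image under $d$ of the measure $\eta J^{-1}\,n\cdot Rn$. Then $\varrho(\{0\})=0$, and $\int w_r\,d\varrho=\langle\mu_r,\eta\rangle\to0$ as $r\to0$. For $0<y\leq h$ we have $\int_0^{2h}w_r(y)\,dr=\int w(s)s^{-1}ds\geq1$. Hence
\[
\limsup_{\nu\to0}\int_I\int_{\Omega_h}|u^\nu\cdot n|^2\leq C\varrho([0,h])\leq C\int_0^{2h}\langle\mu_r,\eta\rangle\,dr=o(h),
\]
which is (c). If $A=0$, then (i) gives (b). \qed

\subsection{Proof of Corollary \ref{cor}}
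Now $R=u\otimes u$ in the open set $\Omega_\epsilon\times(0,T)$, and we apply Lemma \ref{flux} to $v=u$. If $\cO_h(u)\to0$, we may take $A$ arbitrarily small, and \eqref{size} gives the second condition in \eqref{limhyp}. Under \eqref{limhyp} we have $[u_n^2]_h\to0$, and $[u_n\Pi u]_h\to0$ by \eqref{fluxest}. The two formulas follow from Theorem \ref{thm2}.

If $\xi=a(t)+b(t)\times x$ is a rigid motion with $a,b\in C_c^\infty(0,T)$, then
\[
\big\langle-\dv_\Gamma\Sigma+(K:\Sigma)n,\;\xi\big\rangle=\int\big(\nabla_\Gamma(\Pi\xi)+(\xi\cdot n)K\big):d\Sigma=\int\nabla\xi:d\Sigma=0,
\]
because $\Sigma$ is symmetric and tangential and $\nabla\xi$ is antisymmetric. So $\Sigma$ exerts no net force or torque. Finally, convergence in $L^2(\Omega_\epsilon\times(0,T))$ gives $M=0$. \qed

\section{Proof of Theorem \ref{thm4}}

\subsection{Proof of a lemma}
We first show that a steady flow which is at rest near the body is a limit of strong Navier-Stokes solutions, together with its pressure. A short boundary layer expansion is needed to reach the time $T$.

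\begin{lemma}\label{strong}
Let $(U,P)$ be a smooth steady Euler flow with $U\in C_c^\infty(\Omega)$ and $P=0$ near infinity. For small $\nu$, the strong solution of \eqref{NS} with datum $U$ exists on $[0,T]$. As $\nu\to0$,
\[
u^\nu\to U\ \text{ in }L^\infty_tH^1_x\cap L^2_tH^2_x,\qquad\nabla p^\nu\to\nabla P\ \text{ in }L^2_tL^2_x,\qquad p^\nu\to P\ \text{ in }L^2_tL^6_x .
\]
In particular $\tau^\nu_w\to0$ and $p^\nu_w\to P|_\Gamma$ in $L^2(\Gamma_T)$.
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(\Omega)$, $\kappa=\sqrt\nu$, and constants depend on $U,T,\Omega$. Let $\mathbb P$ be the Leray projection and $\mathbb Q=I-\mathbb P$. Both are bounded on every $H^k(\Omega)$.

\emph{Step 1: the linearized Euler equation.} Put $\cL W=\partial_tW+U\cdot\nabla W+W\cdot\nabla U$. Given $F\in C([0,T];H^k)$ for all $k$, consider
\[
\cL W=2\mathbb Q(W\cdot\nabla U)+\mathbb PF,\qquad W(0)=0 .
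\]
This is a transport equation with a perturbation bounded on each $H^k$. It has a solution $W=\mathcal SF\in C^1([0,T];H^k)$ for all $k$. Taking the divergence gives $(\partial_t+U\cdot\nabla)\dv W=0$, and taking the normal component on $\Gamma$ gives $\partial_tW\cdot n=0$. So $W$ is divergence free and tangent to $\Gamma$, and $\cL W-F$ is a gradient.

\emph{Step 2: an approximate solution.} Let $W_0=\mathcal S(\Delta U)$. For $x\in\Gamma$ and $Y\geq0$ define the tangent fields
\[
\beta(x,Y,t)=-\int_0^t\partial_sW_0(x,s)\operatorname{erfc}\frac{Y}{2\sqrt{t-s}}\,ds,\qquad\gamma(x,Y,t)=\int_Y^\infty\beta(x,Y',t)\,dY' .
\]
Both solve the heat equation in $(Y,t)$, and $\beta|_{Y=0}=-W_0|_\Gamma$. The functions $\gamma$, $\beta$, $\partial_Y\beta$, $\partial_Y^2\beta=\partial_t\beta$ and their tangential derivatives are $O(e^{-Y})$. For $\partial_t\beta$ this holds because the kernel is increasing in $t$. Moreover $\gamma|_{Y=0}=-2\pi^{-1/2}\int_0^t\sqrt{t-s}\,\partial_sW_0\,ds$ is $C^1$ in time.

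Let $\vartheta(y)$ be a cutoff equal to one near $y=0$ and supported in a collar where $U=0$, and let $Z$ be as in \eqref{def}. Define the divergence-free fields
\begin{align*}
b_0&=-\kappa\,\cC\big(\vartheta(y)\gamma(x,y/\kappa,t)\big),&c_0&=\cC\big(\vartheta(y)\gamma(x,0,t)\big),\\
W_1&=\mathcal S(-\partial_tc_0),&b_1&=-\kappa\,\cC\big(Z(y/\kappa)W_1|_\Gamma\big).
\end{align*}
On $\Gamma$ we have $b_0+\kappa c_0=-W_0$ and $b_1=-W_1$. Therefore
\[
z=W_0+b_0+\kappa(c_0+W_1+b_1)
\]
vanishes on $\Gamma$. It also vanishes at $t=0$, and uniformly in time
\[
\|z\|+\|z\|_\infty+\kappa\|\nabla z\|_\infty+\kappa^{1/2}\|\nabla z\|+\kappa^{3/2}\|\nabla^2z\|\leq C .
\]
For small $\nu$, the supports of $b_0,c_0,b_1$ do not meet that of $U$. Hence $u^a=U+\nu z$ solves \eqref{NS}, for a suitable pressure, with the force
\[
f=\nu(\partial_t-\nu\Delta)(b_0+\kappa b_1)-\nu^2\Delta(W_0+\kappa c_0+\kappa W_1)+\nu^2z\cdot\nabla z .
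\]
The field $b_0$ equals $J^{-1}(I+yK)\vartheta\beta$ plus $\kappa$ times smooth multiples of $\gamma$ and $\dv_\Gamma\gamma$, all evaluated at $Y=y/\kappa$. The operator $\Delta-\partial_y^2$ contains at most one derivative in $y$. The heat equation thus gives $(\partial_t-\nu\Delta)b_0=O(\kappa e^{-y/\kappa})$. Direct differentiation gives $(\partial_t-\nu\Delta)b_1=O(e^{-y/\kappa})$. Consequently
\[
\|f\|\leq C(\nu\kappa^{3/2}+\nu^2+\nu^2\kappa^{-1/2})\leq C\nu^{7/4},\qquad\|u^a\|_{W^{1,\infty}}\leq C .
\]

\emph{Step 3: the remainder.} We use two standard facts for exterior domains \cite{He}. The strong solution exists, and is smooth for $t>0$, as long as its $H^1$ norm stays bounded. The Stokes operator $\cA=-\mathbb P\Delta$ satisfies $\|\nabla^2r\|\leq C(\|\cA r\|+\|\nabla r\|)$ on its domain.

Let $r=u^\nu-u^a$. The energy estimate and Gronwall's inequality give, on the interval of existence within $[0,T]$,
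\[
\sup_t\|r\|^2+\nu\int\|\nabla r\|^2dt\leq C\nu^{7/2}.
\]
Test the equation for $r$ with $\cA r$, and use $\|r\cdot\nabla r\|\leq C\|\nabla r\|^{3/2}(\|\cA r\|+\|\nabla r\|)^{1/2}$. This gives
\[
\frac d{dt}\|\nabla r\|^2+\nu\|\cA r\|^2\leq\frac C\nu\big(\|f\|^2+\|r\|^2+\|\nabla r\|^2+\|\nabla r\|^4\big)+\frac C{\nu^3}\|\nabla r\|^6 .
\]
As long as $\|\nabla r\|^2\leq\nu\le1$, the right side is at most $C\nu^{-1}(\nu^{7/2}+\|\nabla r\|^2)$, so that
\[
\sup_t\|\nabla r\|^2+\nu\int\|\cA r\|^2dt\leq C\nu^{3/2}.
\]
For small $\nu$ we have $C\nu^{3/2}<\nu$. By continuity, the solution and this estimate extend to $[0,T]$. Together with the bounds on $z$, this proves the convergence of $u^\nu$. Finally,
\[
\nabla(p^\nu-P)=\mathbb Q\big(\nu\Delta u^\nu-u^\nu\cdot\nabla u^\nu+U\cdot\nabla U\big)\to0\quad\text{in }L^2_tL^2_x .
\]
With $p^\nu-P$ normalized to lie in $L^6$, the remaining claims follow from the Sobolev and trace inequalities.
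\end{proof}

We apply the lemma diagonally to a sequence $(U_k,P_k)$ of such flows. Choose $\nu_k\downarrow0$ so that, for $\nu\leq\nu_k$, the solution with datum $U_k$ exists and all the differences in Lemma \ref{strong} have norm at most $1/k$. Use that solution for $\nu_{k+1}<\nu\leq\nu_k$. The resulting family has $\tau_w=0$, and its velocity, pressure and wall pressure have the same limits as $U_k$, $P_k$ and $P_k|_\Gamma$. It remains to choose $(U_k,P_k)$.

\subsection{Parts (a) and (b)}
We superpose rescaled copies of Gavrilov's flow with disjoint supports, a device also used in \cite{CLV}. For (a) let $y_j=\epsilon/(j+1)$, $j\geq1$. For (b) let $y_j=2^{-j}\epsilon$ and let $g$ be surface area. Put $s_j=y_j-y_{j+1}$ and $L_j=\{y_{j+1}<d<y_j\}$.

Choose a maximal $s_j$-separated set $\{x_{ji}\}_i\subset\Gamma$, and a partition of $\Gamma$ into Borel sets $\Gamma_{ji}$ lying within distance $s_j$ of $x_{ji}$. For fixed $j$, the points $z_{ji}=x_{ji}+\frac12(y_j+y_{j+1})n(x_{ji})$ are $s_j/2$-separated. So the balls of radius $s_j/8$ about them are disjoint and lie in $L_j$. With $\alpha_{ji}=g(\Gamma_{ji})^{1/2}/s_j$, define
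\[
u=\sum_{j,i}\alpha_{ji}\,U_*\Big(\frac{x-z_{ji}}{s_j}\Big),\qquad p=\sum_{j,i}\alpha_{ji}^2\,P_*\Big(\frac{x-z_{ji}}{s_j}\Big).
\]
This is a steady Euler flow, smooth in $\Omega$. Let $(U_k,P_k)$ be the partial sums over $j\leq k$. By \eqref{virial},
\be\label{layers}
\int_{L_j}|u|^2\,dV=3s_j\,g(\Gamma),\qquad\int_{L_j}|p|\,dV\leq Cs_j\,g(\Gamma).
\ee
Hence $U_k\to u$ in $L^2(\Omega)$ and $P_k\to p$ in $L^1(\Omega)$, while $P_k|_\Gamma=0$. The diagonal family converges to $u$ in $L^\infty_tL^2_x$, satisfies \eqref{QE1}, and has $p_w=0$. It also satisfies \eqref{osc}, because $y_j\leq2y_{j+1}$ and
\[
\lim_{\nu\to0}\cO_h(u^\nu)=\cO_h(u)\leq\frac{CT}h\int_{\Omega_h}|u|^2\,dV\leq CTg(\Gamma).
\]

In case (a), let $\phi$ be continuous on $\Gamma$. By \eqref{virial},
\[
\int_{L_j}p\,J^{-1}\phi\,dV=-s_j\Big(\int\phi\,dg+o(1)\Big)\qquad\text{as }j\to\infty .
\]
The layers that meet the support of $w_h$ have $s_j=O(h^2)$, so $w_h$ varies by $O(1)$ across each of them. By \eqref{layers}, replacing $w_h$ by $w_h(y_j)$ on $L_j$ changes $\int p\,J^{-1}w_h\phi\,dV$ by $O(h)$. Since $\sum_js_jw_h(y_j)\to1$, we conclude that $[p]_h\to-g$.

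In case (b) we have $g(\Gamma_{ji})\leq Cs_j^2$. Hence $|u|\leq C$ and $|\nabla u|\leq C/d$, and so
\[
\omega_q(z)^q\leq C\int_0^\epsilon\min\{1,|z|/y\}^q\,dy\leq C|z| .
\]
By \eqref{virial}, $\int_{L_j}|u\cdot n|^2\,dV=s_j(g(\Gamma)+o(1))$. Thus \eqref{N} fails, and by Theorem \ref{thm3} the pressure is not continuous.

\subsection{Part (c)}
By \eqref{virial} and Sard's theorem, $P_*$ attains a regular value $c<0$. Let $\Omega$ be the unbounded component of $\{P_*>c\}$. Its complement $B$ is compact with smooth boundary. It is a solid torus, since Gavrilov's pressure is a monotone function of a quantity with a nondegenerate minimum along a circle.

Choose $\theta\in C_c^\infty(0,1)$ with $\int\theta^2=1$. For large $k$ define in $\Omega$
\[
U_k=\sqrt k\;\theta\big(k(P_*-c)\big)\,U_*,\qquad P_k=-\int_{k(P_*-c)}^\infty\theta(s)^2\,ds .
\]
Because $U_*\cdot\nabla P_*=0$, this is again a steady Euler flow; it is the modulation used in \cite{Ga}. Near $\Gamma$ we have $U_k=0$ and $P_k=-1$. Since $P_*>c$ in $\Omega$ and $\partial_nP_*>0$ on $\Gamma$, both $U_k$ and $P_k$ vanish outside $\Omega_{C/k}$. Therefore $\|U_k\|_{L^2}\leq C$ and $\|P_k\|_{L^1}\leq C/k$, and $U_k$ eventually vanishes on each compact subset of $\Omega$. The diagonal family satisfies \eqref{QE1} with $u=0$ and $p=0$, and it has $p_w=-1$. \qed

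\section{Proof of Proposition \ref{prop}}

We use the following special case of a result of De Lellis \& Sz\'ekelyhidi \cite[Proposition 3.3 of the arXiv version]{DS}, obtained from the zero subsolution with $\bar e=\frac32$. For every bounded open $D\subset\R^3$ there is a field $v$ with $|v|^2=3\cdot1_D$ almost everywhere and
\[
\partial_tv+\dv(v\otimes v-1_DI)=0,\qquad\dv v=0\qquad\text{in }\R^3\times(0,T).
\]
Let $D_j=(0,1)^2\times(2^{-j-1},2^{-j})$, and consider the positive definite matrices
\[
Q_j=\begin{pmatrix}2\lambda_j^2&0&-1\\0&1&0\\-1&0&\lambda_j^{-2}\end{pmatrix}.
\]
Take $v_j$ as above for $D=Q_j^{-1/2}D_j$, and put $u^{(j)}(x,t)=Q_j^{1/2}v_j(Q_j^{-1/2}x,t)$. This field is divergence free, vanishes outside $D_j$, and satisfies
\[
\partial_tu^{(j)}+\dv\big(u^{(j)}\otimes u^{(j)}-1_{D_j}Q_j\big)=0,\qquad|u^{(j)}|\leq C\lambda_j,\qquad|u^{(j)}_3|\leq\sqrt3\,\lambda_j^{-1}.
\]
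Periodize in $x_1,x_2$ and sum over $j$. Since $\sum2^{-j}\lambda_j^2<\infty$, we obtain a divergence-free $u\in L^\infty_tL^2_x$ on $\mathbb T^2\times\R$ and an integrable matrix function $Q(x_3)$. Both vanish outside $0<x_3<1$, so $u$ has zero normal trace, and
\be\label{relax}
\partial_tu+\dv(u\otimes u-Q)=0 .
\ee
For $0<x_3<1$ the entries $Q_{13}$ and $Q_{23}$ are constant, so $\dv Q=\nabla Q_{33}$. Thus $u$ solves the Euler equations there with $p=-Q_{33}$. Finally, testing \eqref{relax} with $\zeta_h(x_3)\psi$ gives
\[
\big|\langle[u_3u]_h+e_1,\psi\rangle\big|\leq C_\psi\int_0^T\!\!\int_{\{0<x_3<h\}}\big(|u|+|u|^2+|Q|\big)\,dV\,dt ,
\]
and the right side tends to zero with $h$. \qed

\end{document}
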